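\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{Rational Surfaces of Degree 12 in Projective Fourspace\\
from a Surface with Four Double Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Coker}{Coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
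\maketitle

\begin{abstract}
Abo and Ranestad showed by computer that projective fourspace contains five
different families of smooth rational surfaces with degree $12$ and sectional
genus $13$. We prove their theorem by hand. All five families are obtained by
smoothing one surface with four double lines, which is built from a plane
curve of degree $7$.
\end{abstract}

\section{Introduction}
By a theorem of Ellingsrud and Peskine~\cite{ep}, which confirmed a conjecture
of Hartshorne, smooth rational surfaces in $\P^4$ have bounded degree. The
first examples beyond degree $11$ are due to Abo, Ranestad and
Schreyer~\cite{abo,ar,as}. They have degree $d=12$ and sectional genus
$\pi=13$, and the main theorem of~\cite{abo} says that there are at least five
families of such surfaces over $\C$. The purpose of this paper is to give a
simpler proof of that theorem (Theorem~\ref{th:main}).

The earlier proofs follow Schreyer's method of small fields~\cite{schreyer}.
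For each family a Beilinson monad is found by random search over $\F_3$ or
$\F_5$. A computer then checks smoothness, runs the adjunction process and
calculates a tangent space, after which the surface is lifted to
characteristic zero. We know of no earlier proof that avoids these
computations. The proof below works over $\C$ throughout and treats the five
families at once.

We keep two ideas from the earlier work. As in~\cite{des}, the surfaces are
degeneracy loci of maps of vector bundles; our two bundles correspond to the
rational normal curve and the cubic scroll of~\cite[Section~4]{abo}. We also
use Ranestad's observation, in the appendix to~\cite{abo}, that each common
point of two Veronese varieties in the grassmannian of lines gives a new
solution of the monad equations. These points are our ``special elements''.
We add three ingredients.

\vspace{1mm}
(1) In terms of binary forms, the map attached to a special element is a
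single determinant. If a combination of $r$ such maps defines a smooth surface,
a Chern class count gives $r+1$ exceptional lines. This proves rationality and
separates the families.

\vspace{1mm}
(2) A plane septic with two triple points and a quadruple point gives seven
special elements. Three of them define a surface which is birational to a del
Pezzo surface of degree $4$. It is singular exactly along four lines, one for
each remaining special element.

\vspace{1mm}
(3) A double line can be smoothed in two ways: by adding the corresponding
determinant, or by deforming the septic so that the special element disappears.
Both work because a certain Hessian determinant is constant along the line.
Choosing the first way for $n$ of the lines gives a surface with $4+n$
exceptional lines.

\section{Determinantal method}
\providecommand{\F}{{\mathbb F}}
Let $R_n$ be the space of forms of degree $n$ in $R=\C[t_0,t_1]$. We identify a
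form with its divisor on $\P^1$ when this is harmless. The space of lines in a
vector space $V$ is $\P(V)$, and two subspaces \emph{meet} if their
intersection is nonzero. An \emph{exceptional line} on a surface is a line with
self-intersection $-1$.

\subsection{Two vector bundles}
On $\P^4=\P(R_4)$ let $\sE=\Coker(R_1\otimes\cO(-1)\to R_5\otimes\cO)$ be the
Schwarzenberger bundle, with fiber $R_5/xR_1$ at $x$. Its bundle of lines is
the sevenfold
\[
 \bP=\{(x,\Sigma)\mid xR_1\subset\Sigma\subset R_5,\ \dim\Sigma=3\}.
\]
Its canonical class is $H-4\eta$, where $H$ is the hyperplane class and $\eta$
is the Pl\"ucker class of $\Sigma$. A \emph{vertical line} is a line in a fiber
of $\bP\to\P^4$. For a cubic form $a$ put
\[
 \Lambda_a=\{(x,aR_2)\mid x\in\P(aR_1)\}\subset\bP .
\]
A pencil $l\subset R_4$ with $\dim lR_1=3$ has a linear syzygy, so $l=aR_1$ for
some $a$. Thus $\Sigma$ determines $x$, by linear equations, except on the
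curves $\Lambda_a$.

Let $B\subset R_4^2=R_4\oplus R_4$ be a three-dimensional subspace which is
\emph{nondegenerate}, meaning that each nonzero element has linearly
independent components. Then
\[
 \sF=\Coker\left(\cO(-1)^2\to (R_4^2/B)\otimes\cO\right)
\]
is a bundle of rank $5$. A section $\varphi$ of $\sF^*(\eta)$ on $\bP$ is the
same as a map $\sE(-2)\to\sF^*$ on $\P^4$. Its zero scheme
$Y(\varphi)\subset\bP$ has fiber $\P(\ker\varphi(x))$ over $x$.

Call $b\in\P(B)$ \emph{special} if $b=am$ with $a\in R_3$ and $m\in R_1^2$. The
components of $m$ are then a basis of $R_1$. The cubic $a$ determines $b$,
because every pencil of $2\times2$ matrices contains a singular matrix. Write
$m\wedge y$ for the determinant of two pairs of forms. For a basis $b,b',b''$
of $B$, the formula
\begin{equation}\label{eq:phi}
 \varphi_b(x,\Sigma)(y)=
 \det{}_{R_5}\left(\Sigma,\ m\wedge b',\ m\wedge b'',\ m\wedge y\right),
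 \qquad y\in R_4^2,
\end{equation}
vanishes for $y\in B+(\C x)^2$. Hence it defines a section $\varphi_b$ of
$\sF^*(\eta)$. If $b'=a'm'$ is another special element, then
$m\wedge b'\in a'R_2$, so $\varphi_b$ vanishes on $\Lambda_{a'}$.

Call $b$ \emph{rigid} if $y\mapsto m\wedge y$ maps $B/\C b$ injectively to
$R_5/aR_2$, that is, if $\varphi_b$ is not zero on $\Lambda_a$. Now
$m\wedge y\in aR_2$ holds exactly when $y=\dot am+a\dot m$ for some
$\dot a\in R_3$ and $\dot m\in R_1^2$. So $b$ is rigid if and only if it has no
first order deformation as a special element of $B$.

\subsection{Invariants}
\begin{proposition}\label{pr:invariants}
Suppose that $B$ has exactly $r\le7$ special elements, all rigid, and let
$\varphi=\sum\lambda_b\varphi_b$ with all $\lambda_b\ne0$. If $Y(\varphi)$ is
a smooth surface without vertical lines, then it projects isomorphically onto
a rational surface $X\subset\P^4$ with $d=12$, $\pi=13$ and exactly $r+1$
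exceptional lines.
\end{proposition}
\begin{proof}
The nonempty fibers of the projection are reduced points, so $Y(\varphi)$ is
isomorphic to the degeneracy scheme $X$ of $\varphi$. The Hilbert--Burch
sequence
\[
 0\to\sE(-2)\to\sF^*\to\sI_X(4)\to0
\]
gives $\mathrm H^1\sI_X=0$ and $\chi(\cO_X(n))=6n^2-6n+1$. So $X$ is connected,
with $d=12$, $HK=12$, $\pi=13$ and $\chi=1$. The double point formula
$d^2-10d-5HK-2K^2+12\chi=0$ gives $K^2=-12$, and adjunction in $\bP$ gives
$K=\eta-H$. A line on $X$ is therefore exceptional if and only if $\Sigma$ is
constant on it. So the exceptional lines are the curves
$\Lambda_a\subset Y(\varphi)$.

To count them, note that (\ref{eq:phi}) does not involve $x$. Substituting
$\Sigma=aR_2$ gives a section of $\cO(3)^7$ on $\P(R_3)$. It is killed by the
map $\cO(3)^7\to\cO(4)^4$ dual to $(aR_1)^2\to R_4^2/B$. By rigidity, the
cokernel of this map is the structure sheaf of $r$ reduced points, and the
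section is nonzero at these points. Blow them up, with exceptional divisor $E$.
The cokernel becomes $\cO_E$, so the kernel becomes a subbundle of rank $3$
with total Chern class
\[
 (1+3h)^7(1+4h)^{-4}(1-E)^{-1},
\]
where $h$ is the class of a plane. Thus
$c_3=945-3024+3360-1280+r=r+1$. The zeros of the section are isolated and
reduced, since an exceptional line has no first order deformation in $X$. So
there are $r+1$ exceptional lines.

If $X$ had nonnegative Kodaira dimension, then $K$ would be the sum of a nef
class and at least $-K^2=12$ exceptional divisors. Since $HK=12$, there would
be $12$ exceptional lines. So $X$ is birationally ruled, and $\chi=1$ shows that
it is rational.
\end{proof}

\subsection{Double lines}
Let $(B_\eps,\varphi_\eps)$ be a holomorphic family over a disc $D$, and let
$\sY\subset\bP\times D$ be its zero scheme. Let $b=am$ be special in $B_0$, and
suppose that $\varphi_0$ is a combination of the sections attached to
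\emph{other} special elements. Then $\Lambda_a\subset Y(\varphi_0)$.

\begin{lemma}\label{le:double}
Assume the following.
\begin{itemize}
\item[$(i)$] At a general point of $\Lambda_a$, the scheme $Y(\varphi_0)$ is the
union of two smooth surfaces through $\Lambda_a$ which have distinct tangent
planes and are exchanged by monodromy.
\item[$(ii)$] Over $\C[\eps]/(\eps^2)$ there is no special element
$a_\eps m_\eps\in B_\eps$ extending $b$ such that $\varphi_\eps$ vanishes on
$\Lambda_{a_\eps}$.
\end{itemize}
Then at every point of $\Lambda_a$ the space $\sY$ is locally isomorphic to
$\{y_1y_2=y_3^2\}\subset\C^4$, with $\Lambda_a=\{y_1=y_2=y_3=0\}$.
\end{lemma}
\begin{proof}
Let $M\to\bP\times D$ be the bundle of lines in $\sF$. The family
$\varphi_\eps$ defines a section $f$ of a line bundle $\sL$ on the twelvefold
$M$. On the line $\P(aR_1)$ we have
\[
 \sE\simeq\cO(2)\oplus\cO^3,\qquad \sF\simeq\cO(2)\oplus\cO^4,
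\]
where the summands $\cO(2)$ are generated by $aR_2$ and $(aR_1)^2$. They lift
$\Lambda_a$ to a curve $\widehat\Lambda$ in the central fiber $M_0$, on which
$\sL$ has degree $-2$. The normal bundles $N\subset N^+$ of $\widehat\Lambda$
in $M_0$ and in $M$ have ranks $10$ and $11$. Both have degree $3-6-8=-11$.

For another special element $a'm'$, the columns $m'\wedge b$ and $m'\wedge y$
of its determinant both lie in $\Sigma$ along $\widehat\Lambda$. So $f|_{M_0}$
vanishes to order two along $\widehat\Lambda$. The same holds for $f$, since its
derivative in the direction $\eps$ is a section of $\cO(-2)$. Thus $f$ has a
Hessian $\mathrm{Sym}^2N^+\to\cO(-2)$. Its determinant has degree
$11\cdot(-2)+2\cdot11=0$, so it is a constant.

Locally $f=f_0+\sum_{i=1}^4\beta_if_i$, where $f_0,\dots,f_4$ define $\sY$ and
the $\beta_i$ are fiber coordinates vanishing on $\widehat\Lambda$. If the
constant is nonzero, then $f_1,\dots,f_4$ define a smooth fourfold on which
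$f_0$ has nondegenerate Hessian normal to $\Lambda_a$. The Morse lemma with
parameters then gives the assertion.

Suppose that the constant is zero. By $(i)$ and the same local formula, the
Hessian on $N$ is generically the sum of four hyperbolic planes and the binary
form defining the two branches. So its discriminant, a form of degree $2$ on
$\widehat\Lambda$, is not a square. The kernel of the Hessian on $N^+$ is
therefore a line subbundle $\sK$. The discriminant on $N$ is the discriminant
on $N^+/\sK$ times the square of the map $\sK\to N^+/N=\cO$. Hence this map has
no zero. So $\sK$ defines a deformation of $\widehat\Lambda$ in $M$ over
$\C[\eps]/(\eps^2)$ along which $f$ and $df$ vanish, and with them
$f_0,\dots,f_4$.

A point of $M$ determines two subspaces, $\Sigma\subset R_5$ and
$B_\eps+(\C x)^2+\C y\subset R_4^2$, of dimensions $3$ and $6$. They are
constant along $\widehat\Lambda$, hence along its deformation. The first shows
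that the deformed curve lies over some $\Lambda_{a_\eps}$. The second shows that
$B_\eps+(a_\eps R_1)^2$ is free of rank $6$, so $b$ extends to an element of
$B_\eps\cap(a_\eps R_1)^2$. This contradicts $(ii)$.
\end{proof}

\section{Construction of a singular surface}
\subsection{A plane septic}\label{sec:septic}
Take an irreducible plane quartic with three nodes. On its normalization
$\P^1$ the nodes give $\Delta_0,\Delta_1,\Delta_2\in R_2$. Choose a general
triangle with one vertex $\ell\in R_1$ on the quartic. Its sides cut out
$u\ell$, $v\ell$ and $z$, with $u,v\in R_3$ and $z\in R_4$. The quadratic
transformation based at the triangle gives a map $\nu:\P^1\to\P^2$, defined by
the base point free net
\[
 T=\gen{uz,\ vz,\ uv\ell}\subset R_7 .
\]
Since the sides are transversal to the quartic, the image of $\nu$ is a septic
with only ordinary singularities: nodes $\Delta_0,\Delta_1,\Delta_2$, triple
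points $u,v$, and a quadruple point $z$. A form divides two independent members
of $T$ exactly when it is contained in a fiber of $\nu$. As the singularities
are ordinary,
\begin{equation}\label{eq:ordinary}
 T\cap k^2R_3=0\quad\text{for every $k\in R_2$ contained in a fiber of $\nu$.}
\end{equation}

Write $z=q\Delta_3$ with $q,\Delta_3\in R_2$, and choose coordinates with
$\Delta_3=t_0t_1$. Since the side $z$ is general, neither $q$ nor $\Delta_3$
lies in $\gen{\Delta_1,\Delta_2}$. From now on $i$ ranges over $1,2,3$. Let
$P_i=\nu(\Delta_i)$. The lines $P_2P_3$, $P_3P_1$, $P_1P_2$ cut out members
\[
 F_1=\Delta_2\Delta_3a_1,\quad F_2=\Delta_3\Delta_1a_2,\quad
 F_3=\Delta_1\Delta_2a_3
\]
of $T$, with $a_i\in R_3$. No vertex of the triangle is collinear with the nodes
$\Delta_1,\Delta_2$ of the quartic, so $F_3$ is coprime to $uvz$. In particular
the $P_i$ are not collinear. Also $a_1=q\ell_1$ and $a_2=q\ell_2$, where
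$\Delta_2\ell_1$ and $\Delta_1\ell_2$ span $\gen{u,v}$. The linear forms
$\ell_1,\ell_2$ are thus independent, and they depend only on the vertex
$\ell$. Hence
\begin{equation}\label{eq:coprime}
 a_1a_2a_3\ \text{ is coprime to }\ uv\Delta_3 .
\end{equation}
The cubics contained in a fiber of $\nu$ and not divisible by $\Delta_3$ are
\[
 a_4=qt_0,\quad a_5=qt_1,\quad a_6=u,\quad a_7=v .
\]

By Hilbert--Burch there are $m_i\in R_1^2$ with $\Delta_1=m_2\wedge m_3$,
$\Delta_2=m_3\wedge m_1$, $\Delta_3=m_1\wedge m_2$, and the sequence
\begin{equation}\label{eq:hb}
 0\to R_4^2\xrightarrow{\,(m_i\wedge\,\cdot\,)\,}R_5^3
 \xrightarrow{\,(\Delta_i)\,}R_7\to0
\end{equation}
is exact. Put $b_i=a_im_i$, $B=\gen{b_1,b_2,b_3}$ and
$U_i=m_i\wedge B\subset R_5$. For example $U_1=\gen{\Delta_3a_2,\Delta_2a_3}$.
Thus $\Delta_iU_i\subset T$ is the pencil of lines through $P_i$.

\begin{lemma}\label{le:pencils}
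$(a)$ $U_i\cap\Delta_iR_3=0$, $R_5=U_1\oplus U_2\oplus U_3$, and $B$ is
nondegenerate.

\noindent
$(b)$ $aR_2$ meets all three $U_i$ if and only if $a$ is one of
$a_4,\dots,a_7$.
\end{lemma}
\begin{proof}
$(a)$ The first claim follows from (\ref{eq:ordinary}). We have
$U_3=q\gen{u,v}$ and $U_1+U_2=zR_1+a_3\gen{\Delta_1,\Delta_2}$. Here
$U_3\oplus zR_1=qR_3$ by the first claim, and $a_3\Delta_1$, $a_3\Delta_2$ are
independent modulo $q$. This proves the second claim. If $0\ne b\in B$ lay in
$(\C x)^2$, the three nonzero forms $m_i\wedge b\in U_i$ would lie in the pencil
$xR_1$, which is now impossible.

$(b)$ If $aR_2$ meets each $U_i$, then $a$ is contained in a line through each
$P_i$. These lines are not all equal, so $a$ is contained in a fiber of $\nu$,
and $\Delta_3\nmid a$ by $(a)$. Conversely, the line joining $P_i$ to
$\nu(a_j)$ gives a multiple of $a_j$ in $U_i$ whenever these points differ, and
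$U_3=q\gen{u,v}$ contains multiples of $a_4$ and $a_5$.
\end{proof}

\subsection{A del Pezzo surface}
We recall Sylvester's theorem~\cite[Section~1.3]{ik}. For $0\ne s\in R_7^*$,
the forms $g$ such that $s$ kills all multiples of $g$ in $R_7$ make up the
\emph{apolar ideal} of $s$. It is generated by two coprime forms, of degrees
$\rho$ and $9-\rho$ with $1\le\rho\le4$. We write $\rho=\rho(s)$ and call the
first generator $g_s$.

Let $\Pi=\P(T^\perp)\simeq\P^4$. For $s\in\Pi$ the net $T$ does not span $R_7$
modulo $g_s$. Hence $\rho\ge2$, and $\rho=2$ holds at finitely many points, one
for each quadratic form contained in a fiber of $\nu$. Let $s_0,\dots,s_3$ be
the points belonging to $\Delta_0,\dots,\Delta_3$. If $\rho=3$, then $g_s$
divides a member of $T$. It determines $s$ unless it is contained in a fiber, in
which case $s$ moves on a line. So $\{\rho\le3\}$ has dimension at most $2$, and
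it contains the lines
\[
 L_j=\{s\in\Pi\mid s(a_jR_4)=0\},\qquad 4\le j\le7 .
\]

For $s\in\Pi$ let $Q_i(s)$ be the determinant of the pairing
$U_i\times R_2/\C\Delta_i\to\C$, $(g,k)\mapsto s(gk)$. Here we fix a basis of
$U_i$ and use the other two $\Delta$'s in cyclic order. For
$\lambda\in(\C^*)^3$ put
\[
 S=\{\lambda_1Q_1=\lambda_2Q_2=\lambda_3Q_3\}\subset\Pi,\qquad
 C=\{Q_1=Q_2=Q_3=0\}.
\]

\begin{lemma}\label{le:delpezzo}
For general $\lambda$, $S$ is a smooth quartic surface, and $C$ is a curve
containing $L_4,\dots,L_7$.
\end{lemma}
\begin{proof}
The quadric $Q_i$ vanishes on the four lines and at the points $s_j$ with
$j\ne i$, because $U_i$ contains multiples of the corresponding forms. It does
not vanish at $s_i$, because $U_i\cap\Delta_iR_3=0$. So the $Q_i$ are
independent.

We have $R_7=quR_2\oplus qvR_2\oplus uvR_1$. Choose $\ell'$ with
$R_1=\gen{\ell,\ell'}$. The values of $s$ on
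\[
 qut_0^2,\quad qvt_0^2,\quad qut_1^2,\quad qvt_1^2,\quad uv\ell'
\]
are coordinates $\xi_1,\xi_2,\zeta_1,\zeta_2,w$ on $\Pi$. After rescaling them,
\begin{align*}
 L_4&=\{\xi_1=\xi_2=\zeta_1-\zeta_2=0\},& L_6&=\{\xi_1=\zeta_1=w=0\},\\
 L_5&=\{\zeta_1=\zeta_2=\xi_1-\xi_2=0\},& L_7&=\{\xi_2=\zeta_2=w=0\}.
\end{align*}
The quadrics through these lines are
\[
 \alpha\,\xi_1\zeta_2+\beta\,\xi_2\zeta_1+\gamma\,w(\xi_1-\xi_2)
 +\delta\,w(\zeta_1-\zeta_2),
\]
and their discriminant is a nonzero multiple of
$\alpha\beta(\alpha+\beta)\gamma\delta$.

For $F\in T$ coprime to $\Delta_0$, the value $s_0(G)$ is proportional to the
difference of the values of $G/F$ at the roots of $\Delta_0$. For each of the
five forms $G$ above, one of $F=uz,vz,uv\ell$ makes $G/F$ a M\"obius
transformation. So no coordinate of $s_0$ vanishes. Moreover $s_0$ does not kill
$zR_3$, so it is not in the plane $\{\xi_1=\xi_2,\ \zeta_1=\zeta_2\}$ spanned by
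$L_4$ and $L_5$. Passing through $s_0$ is therefore a condition
$c_1\alpha+c_2\beta+c_3\gamma+c_4\delta=0$ with
\[
 c_1c_2\ne0,\qquad (c_3,c_4)\ne(0,0),\qquad c_1\ne c_2\ \text{ if }\ c_3c_4=0 .
\]
It defines the net $\gen{Q_1,Q_2,Q_3}$, and it is not a combination of two
factors of the discriminant. So the discriminant of a general pencil in the net
has five distinct roots. Such a pencil has a smooth base surface
\cite[Proposition~2.1]{reid}. This surface is irreducible and does not lie on a
third independent quadric, so $C$ is a curve.
\end{proof}

We pass from $\Pi$ to $\bP$ by means of
\[
 W=\{(x,\Sigma,s)\in\bP\times\Pi\mid s(\Sigma R_2)=0\}.
\]
The projection $W\to\Pi$ is an isomorphism over $\{\rho=4\}$, where $x=g_s$.
Its fiber is $\Lambda_{g_s}$ if $\rho=3$, and the threefold
$\{\Sigma\subset g_sR_3\}$ if $\rho=2$. So $\{\rho\le3\}$ has dimension at most
$3$ in $W$.

\begin{lemma}\label{le:W}
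$W$ is smooth of dimension $4$ outside a subset of $\{\rho=3\}$ of dimension at
most $1$.
\end{lemma}
\begin{proof}
Write $\Sigma=xR_1+\C f$. Then $W$ is given by the seven equations
$s(xR_3)=s(fR_2)=0$. Varying $x$, $f$ and $s$ in turn, we see that a relation
among their differentials is a nonzero pair $(c,k)\in R_3\times R_2$ in the
apolar ideal with $xc+fk\in T$. There is none if $\rho=4$. If $\rho=2$, then
$g_s$ divides $x,f,c,k$, so $xc+fk=0$ by (\ref{eq:ordinary}). This gives
$f\in xR_1$, which is false. If $\rho=3$, then $k=0$ and $g_s^2$ divides
$xc\in T$. Such a member of $T$ is a tangent line of the septic, so $g_s$ moves
in at most one parameter. By (\ref{eq:ordinary}) it is not contained in a fiber,
so it determines $s$.
\end{proof}

\subsection{The singularities}
Let $Y=Y(\sum_{i}\lambda_i\varphi_{b_i})$, where $\varphi_{b_i}$ is normalized
by the chosen basis of $U_i$. Let $\Lambda$ be the union of the four disjoint
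curves $\Lambda_{a_4},\dots,\Lambda_{a_7}$.

\begin{proposition}\label{pr:singular}
For general $\lambda$ the following hold.
\begin{itemize}
\item[$(a)$] $Y$ is a reduced surface, smooth outside $\Lambda$.
\item[$(b)$] $Y$ satisfies condition $(i)$ of Lemma~\ref{le:double} along each
component of $\Lambda$.
\item[$(c)$] Every vertical line in $Y$ meets $\Lambda$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: lifting $Y$ to $W$.}
Let $\omega_i=\det(\Sigma,U_i,\,\cdot\,)\in R_5^*$. By (\ref{eq:hb}), the
equations of $Y$ say that there is a unique $\hat s\in R_7^*$ with
\begin{equation}\label{eq:shat}
 \hat s(\Delta_i\,\cdot\,)=\lambda_i\omega_i\qquad(i=1,2,3).
\end{equation}
It kills $T$ and $\Sigma R_2$, and it is a section of $T^\perp\otimes\cO(\eta)$
on $Y$. Its zero set $Z$ is the locus where $\Sigma$ meets all three $U_i$. This
set contains $\Lambda$ and does not depend on $\lambda$. By
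Lemma~\ref{le:pencils}$(a)$, we have on $W$
\begin{equation}\label{eq:implies}
 s(\Delta_i\,\cdot\,)=0\ \Longrightarrow\ \Sigma\subset\Delta_iR_3
 \ \Longrightarrow\ \omega_i\ne0 .
\end{equation}
In particular no $\omega_i$ vanishes at a point of $Y\setminus Z$.

Let $W^\circ\subset W$ be the open set where all $s(\Delta_i\,\cdot\,)$ are
nonzero. This functional kills $\Sigma+U_i$, so
$\omega_i=\tQ_i\,s(\Delta_i\,\cdot\,)$ for sections $\tQ_i$ of a line bundle on
$W^\circ$. Where $\rho\ge3$, the three functionals $s(\Delta_i\,\cdot\,)$ are
coordinates on $R_5/\Sigma$, and so $\tQ_i=Q_i$ up to a common unit. The scheme
\[
 Y'=\{\lambda_1\tQ_1=\lambda_2\tQ_2=\lambda_3\tQ_3\}\subset W^\circ
\]
projects to $Y$, with $\hat s=\lambda_1\tQ_1s$. Over $Y\setminus Z$ the
projection is an isomorphism, with inverse $s=[\hat s]$.

Points of $Z$ lift as well. There $\Sigma=\gen{k_1,k_2,k_3}$ with $k_i\in U_i$.
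The map $\Sigma\otimes R_2\to R_7/T$ kills the three tensors
$k_i\otimes\Delta_i$ and the tensors $xt_0\otimes t_1h-xt_1\otimes t_0h$ for
$h\in R_1$. These span five dimensions, since the $\Delta_i$ are pairwise
coprime. So the map has rank at most $4$, and some $s\in\Pi$ kills
$\Sigma R_2$. By (\ref{eq:implies}) it gives a point of $Y'$.

Outside $\Lambda$ the lift is unique. Indeed, let $g$ be the greatest common
divisor of $\Sigma$. If $g=1$, then $\Sigma R_2$ is a hyperplane in $R_7$.
Otherwise it consists of all multiples of $g$. So if $s$ is not unique, $g$ is a
cubic contained in a fiber of $\nu$, and $\Sigma=gR_2$. The line joining $P_1$
to $\nu(g)$ shows that $\omega_1=0$. Hence the point lies in $Z$, and so in
$\Lambda$ by Lemma~\ref{le:pencils}$(b)$. As $W\to\bP$ has linear fibers,
$Y'\to Y$ is a bijective closed immersion over $Y\setminus\Lambda$.

\vspace{1mm}
\emph{Step 2: proof of $(a)$.}
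The scheme $Y\setminus Z$ is a general fiber of $(\tQ_1:\tQ_2:\tQ_3)$. By
Lemma~\ref{le:W} and generic smoothness it is a smooth surface, on which
$\{\rho\le3\}$ has dimension at most $1$.

Consider a point of $Y'$ over $Z\setminus\Lambda$. It has $\rho\ne3$ by
Lemma~\ref{le:pencils}$(b)$. If $\rho=4$, then $Y'$ is locally the smooth
surface $S$, and $Z$ corresponds to the curve $C$. If $\rho=2$, the fiber of $W$
over $s$ is locally the $\P^3$ of hyperplanes $\Sigma\subset g_sR_3$. On it
$\tQ_i$ is the linear form expressing $k_i\in\Sigma$, except that $\tQ_i=0$ if
$U_i\subset g_sR_3$. The exception requires $\nu(g_s)=P_i$, so by
Lemma~\ref{le:pencils}$(a)$ it occurs only for $i=3$. Since the $k_i$ are
independent, the two equations of $Y'$ have independent differentials, and the
part of $Z$ in this fiber lies on a line.

So $Y'$ is a smooth surface over $Y\setminus\Lambda$, and $\dim Z\le1$. Thus $Y$
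has the expected dimension $2$ and is Cohen--Macaulay. Being generically
reduced, it is reduced, and it is isomorphic to $Y'$ outside $\Lambda$. This
proves $(a)$. It also shows that $Y$ is the closure of the image of the rational
map $S\dashrightarrow\bP$ given by $W$.

\vspace{1mm}
\emph{Step 3: proof of $(b)$.}
Let $a=a_j$ with $j\ge4$, and let $p_1,p_2,p_3$ be its roots. A point
$\sigma\in L_j$ is a functional $G\mapsto\sum\sigma_\alpha G(p_\alpha)$. For
$y\in R_4$, the linear form $s\mapsto s(ay)$ defines a section $\theta_y$ of
$\cO_S(1)(-L_j)$, a line bundle of degree $2$ on $L_j$. We claim that the
sections $\theta_y$ with $y\in aR_1$ have no common zero on $L_j$.

By (\ref{eq:ordinary}), the equations $s(a^2R_1)=0$ define a plane in $\Pi$,
spanned by $L_j$ and a point $o$. A common zero is a point $\sigma$ where this
plane is tangent to $S$, so that the three numbers $\lambda_i\,dQ_i(\sigma)(o)$
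agree. As $\lambda$ is general and $\sigma$ moves on a line, it suffices to show
that $dQ_1(\sigma)(o)$ and $dQ_2(\sigma)(o)$ never vanish together.

For $i=1,2$ write $U_i=\gen{ac_i,f_i}$. The members $a\Delta_ic_i$ of $T$ are
distinct lines through $\nu(a)$. So the vectors
$\tau_\alpha=(\Delta_1c_1,\Delta_2c_2)(p_\alpha)$ are the tangent directions of
three branches of the septic, and they are pairwise independent. The nonzero
functional $o(a\,\cdot\,)$ kills $aR_1$, so it has the form
$y\mapsto\sum o_\alpha y(p_\alpha)$. Since $o$ kills $T$, we have
$\sum o_\alpha\tau_\alpha=0$, and therefore all $o_\alpha\ne0$. Now
$dQ_i(\sigma)(o)$ is the determinant with rows $o(ac_i\,\cdot\,)$ and
$\sigma(f_i\,\cdot\,)$. The second row is nonzero, because the line
$\Delta_if_i$ misses $\nu(a)$. If both determinants vanish, there are constants
$\mu_1,\mu_2$ with
\[
 o_\alpha\tau_\alpha=\sigma_\alpha\,(\mu_1\Delta_1f_1,\ \mu_2\Delta_2f_2)(p_\alpha)
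 \qquad(\alpha=1,2,3).
\]
The right hand sides are proportional, since the $p_\alpha$ have the same image
under $\nu$. The left hand sides are not. This proves the claim.

Sending $\sigma$ to the $y\in\P(aR_1)$ with $\theta_y(\sigma)=0$ thus defines a
double cover $L_j\to\Lambda_a$. The equation $\theta_x(s)=0$ holds on the graph
of $S\dashrightarrow\bP$, hence on its closure. So this map restricts to the
double cover on $L_j$. Near a general point of $\Lambda_a$, the surface $Y$ is
the union of the images of the germs of $S$ at the two preimages. Monodromy
exchanges the preimages, as $L_j$ is irreducible.

It remains to compare tangent planes. Let $\sigma\in L_j$ be general, let $n$ be
a tangent vector of $S$ at $\sigma$ transversal to $L_j$, and let
$\dot\Sigma:R_2\to R_5/aR_2$ be the derivative of $\Sigma$ along $n$.
Differentiating $s(\Sigma R_2)=0$ gives
$\sigma(\dot\Sigma(k)k')=-n(akk')$ for $k,k'\in R_2$. Write $a=h_1h_2h_3$ with
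$h_\alpha(p_\alpha)=0$, and take $k=h_2h_3$, $k'=h_1h_3$. Then
\[
 \sigma_2\,(\dot\Sigma(k)k')(p_2)=-n(a^2h_3)=\sigma_1\,(\dot\Sigma(k')k)(p_1),
\]
and the middle term is nonzero because $\theta_{ah_3}(\sigma)\ne0$. So
$\dot\Sigma\ne0$, and the line $\C\dot\Sigma$ determines $\sigma_1:\sigma_2$.
By symmetry it determines $\sigma$. Since $\Sigma$ is constant on $\Lambda_a$,
the two germs are immersed with distinct tangent planes.

\vspace{1mm}
\emph{Step 4: proof of $(c)$.}
Let $e\subset Y\setminus\Lambda$ be a vertical line over $x$. On $e$, the
section $\hat s$ is a linear map $\C^2\to T^\perp$.

If it has rank $2$, its image is a line in $S$ whose points with $\rho\ge3$ lie
outside $C$. This line meets $C$ in the scheme $\{Q_1=0\}$ of length two. So it
joins two of the finitely many points with $\rho=2$, or it lies in the tangent
space of $C$ at one of them, which is at most a plane. If the rank is $1$, then
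$s$ is constant on $e$, so $\rho(s)=2$, and $e$ contains a point of $Z$. This
point and $s$ determine $e=\{xR_1\subset\Sigma\subset g_sR_3\}$. In both cases
$e$ belongs to a family of dimension at most $1$ which is independent of
$\lambda$. A general point of $e$ determines $(\lambda_1:\lambda_2:\lambda_3)$,
through its unique lift to $W$. So these cases do not occur for general
$\lambda$.

If the rank is $0$, then $e\subset Z$, and $\Sigma=\gen{k_1,k_2,k_3}$ moves on a
line in the Segre product of the $\P(U_i)$. So two of the $k_i$ are constant
and span $xR_1$, while the third runs through its pencil. The two constant forms
$\Delta_ik_i\in T$ are divisible by $x$. They are independent, because the
$\Delta_i$ are coprime. Hence $x=z$. By Lemma~\ref{le:pencils}$(a)$ the moving
form is $k_3$. When it becomes a multiple of $a_4$ we get $\Sigma=a_4R_2$. So
$e$ meets $\Lambda$, a contradiction.
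\end{proof}

\section{Construction of the smooth surfaces}
\subsection{Deformation of the septic}
\begin{lemma}\label{le:deform}
$B$ has exactly seven special elements $b_1,\dots,b_7$, with cubics
$a_1,\dots,a_7$, and all are rigid. For every $J\subset\{4,5,6,7\}$ there is a
deformation $B_\eps$ of $B$ with the following property. If
$j\in\{1,2,3\}\cup J$, then $b_j$ extends to a special element $b_j(\eps)$.
Otherwise it does not extend even to first order.
\end{lemma}
\begin{proof}
If $b=am$ is special and differs from $b_1,b_2,b_3$, then $m_i\wedge b$ is a
nonzero element of $U_i\cap aR_2$ for each $i$. So $a$ is one of
$a_4,\dots,a_7$. For $i\le3$, the space $a_iR_2$ meets the two pencils other
than $U_i$. By Lemma~\ref{le:pencils}$(b)$ and (\ref{eq:coprime}) it does not
meet $U_i$, so $b_i$ is rigid.

Now deform $\nu$. The two branches given by $\Delta_i$ are transversal, so they
continue to cross. Thus $\Delta_i$, $F_i$, $a_i$, $m_i$, $b_i$ and $B$ deform
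with $\nu$. For $j\ge4$ choose a root $p$ of $a_j$ which is not a root of $q$.
The branches at the other two roots continue to cross. Let $\delta_j$ be the
value, at the crossing point, of a local equation of the branch at $p$. Then
$\delta_j=0$ is the condition for $a_j$ to deform to a cubic contained in a
fiber. First order deformations of $\nu$ induce all sections of its normal
bundle $\cO_{\P^1}(19)$, and these take arbitrary values at the ten roots of
$uvz$. Moving only the branch at $p$ changes only $\delta_j$, so
$d\delta_4,\dots,d\delta_7$ are independent. Choose a deformation $\nu_\eps$ with
\[
 \delta_j=0\quad(j\in J),\qquad \delta_j=\eps\quad(j\notin J).
\]

Suppose that $j\in J$ or $\eps=0$, so that $a_j$ is contained in a fiber. Using
(\ref{eq:coprime}), put
\[
 b_j=\sum_i\kappa_ib_i,\qquad \kappa_i=\Delta_i(p)/a_i(p).
\]
Then $b_j(p)=0$, since $\sum\Delta_im_i=0$. The value of $\kappa_iF_i$ at $p$ is
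independent of $i$, so the same holds at any other root $p'$ of $a_j$. As
$(\Delta_1\Delta_2\Delta_3)(p')\ne0$, the vector $(\kappa_ia_i(p'))$ is a multiple
of $(\Delta_i(p'))$, and $b_j(p')=0$. So $b_j$ is special, with cubic $a_j$.

Conversely, consider any first order deformation of $\nu$ in which $b_j$ extends
to a special element $b$. Its cubic divides the members
$\Delta_1\,m_1\wedge b$ and $\Delta_2\,m_2\wedge b$ of the net. These reduce to
$\kappa_2F_2-\kappa_3F_3$ and $\kappa_3F_3-\kappa_1F_1$, which are independent
because $\kappa_1\kappa_2\ne0$. So the three roots of the cubic have the same
image. For $\nu_\eps$ and $j\notin J$ this contradicts $\delta_j=\eps$. For the
trivial deformation it forces the roots to stay fixed, because the three
branches have distinct tangents. So $b_j$ is rigid.
\end{proof}

\subsection{Smoothing}
\begin{theorem}\label{th:main}
For each $n=0,\dots,4$ there is a smooth rational surface in $\P^4$ over $\C$
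with $d=12$, $\pi=13$ and exactly $4+n$ exceptional lines. No two of these
surfaces lie in the same irreducible component of the Hilbert scheme, so they
belong to five different families.
\end{theorem}
\begin{proof}
Fix $\lambda$ as in Proposition~\ref{pr:singular}. Choose $J$ with $n$ elements,
take $B_\eps$ from Lemma~\ref{le:deform}, and put
\[
 \varphi_\eps=\sum_{i=1}^3\lambda_i\varphi_{b_i(\eps)}
 +\eps\sum_{j\in J}\varphi_{b_j(\eps)} .
\]
Its zero scheme $\sY$ is proper over the disc and has central fiber $Y$. We
apply Lemma~\ref{le:double} to $b_4,\dots,b_7$. Condition $(i)$ is
Proposition~\ref{pr:singular}$(b)$. Condition $(ii)$ is clear for $j\notin J$.
For $j\in J$, rigidity shows that $b_j(\eps)$ is the only first order extension
of $b_j$. On the corresponding curve $\varphi_\eps$ equals
$\eps\varphi_{b_j(\eps)}$, which is nonzero modulo $\eps^2$, again by rigidity.

So $\sY$ has the local form $y_1y_2=y_3^2$ along $\Lambda$. It is smooth along
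$Y\setminus\Lambda$ by Proposition~\ref{pr:singular}$(a)$. After shrinking the
disc, $\sY\setminus\Lambda$ is a smooth threefold. By generic smoothness
$Y(\varphi_\eps)$ is a smooth surface for small $\eps\ne0$.

Suppose that these surfaces contain vertical lines for arbitrarily small
$\eps$. After a base change we obtain a family of vertical lines over a disc.
Its total space is a smooth surface mapping to $\sY$. The central line $e$ meets
$\Lambda$ by Proposition~\ref{pr:singular}$(c)$, and the preimage of $\Lambda$ is
finite. At a point of this preimage the pullbacks of $y_1$ and $y_2$ are
therefore coprime, and their product is a square. Since the local ring is
factorial, $y_1,y_2,y_3$ all vanish to order at least two. Then $e$ is tangent to
$\Lambda$. This is impossible, as $e$ is vertical and $\Lambda\to\P^4$ is an
immersion.

For small $\eps\ne0$, Lemma~\ref{le:deform} shows that $B_\eps$ has exactly $3+n$
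special elements, all rigid. Proposition~\ref{pr:invariants} now gives the
required surface.

Finally, the number of exceptional lines is constant in a connected family of
smooth surfaces in $\P^4$. Such a line deforms uniquely with the surface, since
its normal bundle is $\cO(-1)$, and a limit of exceptional lines is an
exceptional line.
\end{proof}

\subsection{Linear systems}
The theorem is now proved. We add that the construction also yields the four
linear systems which were found over the field with five elements
in~\cite{abo}. The case $n=3$ is the main theorem of~\cite{as}.

\begin{proposition}
Let $J\subset\{5,6,7\}$ have $n$ elements. The corresponding family contains a
blow-up of $\P^2$ in $21$ points, embedded by curves of degree $12$ with $5-n$
quadruple, $3n$ triple, $12-3n$ double and $4+n$ simple base points.
\end{proposition}
\begin{proof}
Fix a small $\eps\ne0$, and form $S$ and $C$ for $\nu_\eps$ and a general
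$\lambda$. Then $S$ is a smooth quartic del Pezzo surface. It contains the lines
$L_j$ for $j\in J$, which are skew because the $a_j$ are coprime. If $s\in C$
has $\rho=3$, then $g_sR_2$ meets all $U_i$. So $g_s$ is close to one of
$a_4,\dots,a_7$ and is contained in a fiber of $\nu_\eps$, which puts $s$ on one
of these lines. As $\lambda$ is general, $S$ has only finitely many other points
with $\rho\le3$.

Contracting the $L_j$ gives a del Pezzo surface of degree at most $7$, so they
are contracted by a birational morphism $S\to\P^2$. The preimage $L$ of a
general line is a twisted cubic in $\{\rho=4\}$. The argument of Steps~1 and~2
of Proposition~\ref{pr:singular} identifies $S\cap\{\rho=4\}$ with an open subset
of $Y(\sum_i\lambda_i\varphi_{b_i(\eps)})$. There $x$ is given by the maximal
minors of the $4\times5$ matrix of $s$ on $R_3\times R_4$. Hence $HL=12$.

A general combination of all the $\varphi_{b_j(\eps)}$ defines a smooth surface
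$X$ of our family, and we choose it close to
$\sum_i\lambda_i\varphi_{b_i(\eps)}$. The curve $L$ has normal bundle $\cO(1)$,
so it deforms to $X$ and defines a birational morphism $X\to\P^2$. Since
$K^2=-12$, we have $H\equiv12L-\sum_{k=1}^{21}\mu_kE_k$ with $\mu_k\ge1$.

For $\Sigma=xR_1+\C f$, the resultant of $x$ and $f$ is a section of
$4\eta-3H$ which is nonzero along $L$. So $H+4K\equiv\sum(4-\mu_k)E_k$ is
effective, and all $\mu_k\le4$. An exceptional line meets this divisor
negatively, so it is one of the $E_k$. Thus exactly $4+n$ of the $\mu_k$ equal
$1$. The equations $\sum\mu_k=48$ and $\sum\mu_k^2=132$, which express
$HK=H^2=12$, determine the rest.
\end{proof}

\begin{remark}
We have not determined the linear system for $n=4$, nor the dimensions of the
five families. Theorem~\ref{th:main} needs neither.
\end{remark}

\end{document}
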